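\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem*{thma}{Theorem A}
\newtheorem*{thmb}{Theorem B}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Remark}[thm]{Remark}
\numberwithin{equation}{section}
\def\Q{\mathbf Q}\def\Z{\mathbf Z}\def\R{\mathbf R}\def\A{\mathbf A}
\def\cO{\mathcal O}\def\cL{\mathcal L}
\def\fp{\mathfrak p}\def\fn{\mathfrak n}\def\fd{\mathfrak d}
\def\ord{\operatorname{ord}}\def\len{\operatorname{length}}
\def\Ad{\mathrm{Ad}}\def\Sym{\mathrm{Sym}}\def\Sha{\mathrm{Sha}}

\title[Square classes of central values]{On the square classes of central values of triple product $L$-functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, modulo squares, the algebraic part of the central value of a balanced triple product $L$-function of Hilbert newforms with square-free levels. The answer is a product of local invariants of the Galois representations. Over $\Q$ it follows that the Bloch--Kato formula for these values holds up to a square at every good prime beyond the sum of the weights, Eisenstein primes included.
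\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The aim of this paper is to refine Deligne's conjecture for central values of triple product $L$-functions. Deligne's conjecture says that the value divided by a period lies in the coefficient field. The Bloch--Kato conjecture predicts that this number is, up to units, a product of local Tamagawa factors and a square. Its class modulo squares should therefore be given by a local formula, and we prove such a formula.

Let $F$ be a totally real field of degree $d$ and discriminant $\mathcal D_F$. For $j=1,2,3$, let $\pi_j$ be the cuspidal representation of $\mathrm{PGL}_2(\A_F)$ generated by a Hilbert newform of even weights $(k_{j,\sigma})_{\sigma\mid\infty}$ and square-free level $\fn_j$. Assume that the weights are \emph{balanced}: at every $\sigma$, each of the three is smaller than the sum of the other two. Put $\Pi=\pi_1\times\pi_2\times\pi_3$. We write $\Lambda$ for a product of local $L$-factors over all places.

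Let $E\subset\R$ be a number field containing the Hecke eigenvalues of the $\pi_j$. Unless all weights equal $2$, we require $E$ to contain the conjugates of $F$. We write $x\sim y$ if $x/y\in E^{\times2}$.

For $\fp\mid\fn_j$, the component $\pi_{j,\fp}$ is the twist of the Steinberg representation by an unramified character, whose value at a uniformizer is a sign $\epsilon_{j,\fp}$. We let
\begin{itemize}
\item $t$ be the number of primes dividing all three levels;
\item $\fd(\Pi)$ be the product of those among them with $\epsilon_{1,\fp}\epsilon_{2,\fp}\epsilon_{3,\fp}=1$;
\item $\mathfrak m$ be the product of the primes dividing exactly two levels.
\end{itemize}
The $\lambda$-adic representation of $\pi_j$, realized in the cohomology of a Shimura curve, carries the alternating Poincar\'e pairing. If $N_\fp$ is the monodromy operator at $\fp\mid\fn_j$, then $\langle x,N_\fp x\rangle$ is a quadratic form of rank one. Let $\nu_\fp(\pi_j)$ be the square class of its nonzero values. We shall see that it comes from a class in $E^\times/E^{\times2}$ independent of $\lambda$. Put
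\[
\Omega(\pi_j)=
\begin{cases}
\Lambda(1,\pi_j,\Ad)&\text{if $d$ is odd},\\
\Lambda(1,\pi_j,\Ad)/(\varphi_j,\varphi_j)&\text{if $d$ is even},
\end{cases}
\]
where $\varphi_j$ is an $E$-rational newform for $\pi_j$ on the totally definite quaternion algebra of discriminant $1$. The normalizations are given in \S3.

\begin{thma}[Theorem \ref{T:main}]
If $\Lambda(1/2,\Pi)\neq0$, then
\[
\frac{\Lambda(1/2,\Pi)}{\Omega(\pi_1)\Omega(\pi_2)\Omega(\pi_3)}
\sim 2^{t+1}\,\mathcal D_F\,\mathrm N(\mathfrak m)
\prod_{\fp\mid\fd(\Pi)}\nu_\fp(\pi_1)\nu_\fp(\pi_2)\nu_\fp(\pi_3).
\]
\end{thma}

\begin{Remark}
Algebraicity of these central values goes back to Garrett, Orloff and Harris--Kudla. Explicit formulae over $\Q$ are due to Gross--Kudla \cite{GK}, B\"ocherer--Schulze-Pillot \cite{BSP} and Chen--Cheng \cite{CC}. Chen \cite{Ch} has since proved Deligne's conjecture for all symmetric powers in weight at least $5$ and for many tensor products.

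For elliptic curves over $\Q$, Theorem A can be assembled from \cite{GK,BSP} and the work of Ribet and Takahashi \cite{RT,Tak}; see also \cite{BST} for the symmetric cube. What is new here is the exact square class in every weight and over every totally real field. Over function fields, square classes of symplectic central values were studied by Abdurrahman and Venkatesh \cite{AV}.
\end{Remark}

Now let $F=\Q$, and let $f_j$ be the newform of weight $k_j$ and level $N_j$ attached to $\pi_j$. Let $\lambda\mid\ell$ be a prime of $E$. Let $T$ be the central twist of a tensor product of Galois stable lattices in the three $\lambda$-adic representations, and put $V=T\otimes\Q_\ell$. Suppose that $L(1/2,\Pi)\neq0$, that $\ell\nmid N_1N_2N_3$, and that $\ell>k_1+k_2+k_3-2$. The $\lambda$-part of the Bloch--Kato formula \cite{BK} then asserts the vanishing of
\begin{equation}\label{E:defect}
\delta(T)=\ord_\lambda\frac{L(1/2,\Pi)}{c^+(T)}-\len\Sha(T)-\sum_{p\neq\ell}t_p(T)+2\len H^0(\Q,V/T).
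\end{equation}
Here $c^+(T)$ is Deligne's period for bases adapted to $T$, the $t_p(T)$ are the Tamagawa exponents, and $\Sha(T)$ is the Selmer group modulo its divisible part.

\begin{thmb}[Corollary \ref{C:BK}]
Under these assumptions, $\delta(T)$ is even.
\end{thmb}

There is no hypothesis on the residual representations, and $\lambda$ need not be ordinary. Corollary \ref{C:sym} gives the consequences for the $L$-functions of $\Sym^2(g)\otimes f$ and $\Sym^3(f)$ considered in \cite{CC}.

These results fall short of the Bloch--Kato conjecture itself, since the remaining square is not related to $\Sha(T)$. They do not cover unbalanced weights or general levels, and they leave open the non-vanishing of cubic twists assumed in \cite[Theorem B]{CC}.

We now describe the proof. Ichino's formula \cite{Ic} and the local integrals in \cite{CC} reduce Theorem A to the square classes of Petersson norms on a definite quaternion algebra. The Picard--Lefschetz formula identifies such a norm with the monodromy form of a neighbouring Shimura curve. We then pass from one Shimura curve to the next, an idea taken from Ribet and Takahashi \cite{RT,Tak}. The integral form of their comparison needs control of lattices. Modulo squares one only needs that two alternating forms on a plane are proportional. The outcome, Theorem \ref{T:norm}, is an analogue modulo squares of the factorization of Petersson norms conjectured by Ichino and Prasanna \cite{IP}.

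The local invariants are studied in \S2 and the Petersson norms in \S3. Theorem A is proved in \S4, and the applications are in \S5. The appendix computes $c^+(T)$.

\section{Local invariants}

\subsection{Notation and assumptions}
Let $K$ be a $p$-adic field with residue field of order $q$ and inertia group $I$. Let $\lambda\mid\ell$ be a prime of $E$ with $\ell\neq p$, and let $\cO$ be the ring of integers of $E_\lambda$. Lengths are taken over $\cO$.

We consider two-dimensional $E_\lambda$-representations $V$ of the Galois group of $K$, equipped with a nonzero equivariant alternating pairing $V\times V\to E_\lambda(-1)$. We assume that $I$ acts unipotently, with monodromy operator $N:V\to V(-1)$. If $N\neq0$, we call $V$ \emph{special}. In that case a geometric Frobenius acts on $\ker N$ by a sign $\epsilon(V)$, and on $V/\ker N$ by $q\,\epsilon(V)$.

\subsection{The monodromy class}
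Let $V$ be special. The quadratic form $\langle x,Nx\rangle$ has rank one and takes values in $E_\lambda(-2)$. A change of basis of $\Z_\ell(1)$ multiplies it by a square. Its nonzero values therefore define a class
\[
\nu(V)\in E_\lambda^\times/E_\lambda^{\times2}.
\]
Multiplying the pairing by $c$ multiplies $\nu(V)$ by $c$.

\subsection{Tamagawa exponents}

\begin{lm}\label{L:lattice}
Let $\ell$ be odd. Let $U$ be an $\cO$-lattice with a nondegenerate $\cO$-valued symmetric form and an isometry $g$. Let $U_1$ be the largest $g$-stable summand on which $g-1$ is topologically nilpotent. Then $U_1$ is an orthogonal summand, and
\[
\len\,(U^\vee/U)^{g=1}\equiv\ord_\lambda\operatorname{disc}U_1\pmod 2.
\]
\end{lm}

\begin{proof}
Write $U=U_1\oplus U'$ with $g-1$ invertible on $U'$. For $x\in U_1$ and $y\in U'$ we have $(x,y)=((g^{-1}-1)^nx,(g-1)^{-n}y)$, which tends to $0$. So the sum is orthogonal, and $(U^\vee/U)^{g=1}=A^{g=1}$ for $A=U_1^\vee/U_1$.

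The module $A$ has a perfect symmetric pairing with values in $E_\lambda/\cO$. The operator $h=(g-1)(g+1)^{-1}$ is skew-adjoint for it and has kernel $A^{g=1}$. Hence $(x,y)\mapsto(hx,y)$ is a perfect alternating pairing on $A/A^{g=1}$, which therefore has even length. Finally, $\len A=\ord_\lambda\operatorname{disc}U_1$.
\end{proof}

Let $V_1,V_2,V_3$ be as in \S2.1, and let $T_j\subset V_j$ be stable lattices on which the pairings are perfect. Put $T=T_1\otimes T_2\otimes T_3(2)$ and $V=T\otimes\Q_\ell$. The Tamagawa exponent of $T$ is
\[
t(T)=\len\,\bigl(H^1(I,T)_{\rm tors}\bigr)^{\mathrm{Frob}=1}.
\]

\begin{prop}\label{P:tam}
Let $\ell\geq5$. If all $V_j$ are special and $\prod_j\epsilon(V_j)=1$, then
\[
t(T)\equiv\ord_\lambda\bigl(\nu(V_1)\nu(V_2)\nu(V_3)\bigr)\pmod2.
\]
In every other case $t(T)$ is even.
\end{prop}

\begin{proof}
Since $N^4=0$ on $T$ and $\ell\geq5$, we have $H^1(I,T)=T(-1)/NT$. The lattice $T$ has a perfect alternating pairing into $\cO(1)$. Thus $(x,y)=\langle x,Ny\rangle$ is a nondegenerate symmetric form on $U=T/\ker N$, preserved by a lift $g$ of the geometric Frobenius. The saturation of $NT$ is the annihilator of $\ker N$, so $H^1(I,T)_{\rm tors}=U^\vee/U$. We apply Lemma \ref{L:lattice}. If no factor is special, then $U=0$.

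Suppose only $V_1$ is special. Then $U$ is $T_2\otimes T_3(1)$ with a scalar multiple of its unimodular form, and $\det g=1$. Modulo $\lambda$, the eigenvalues of $g$ other than $\pm1$ occur in inverse pairs, and so $-1$ has even multiplicity. Hence $U_1$ has even rank. As $U_1$ is unimodular up to a scalar, its discriminant has even valuation.

Suppose exactly two factors are special. Then $U$ has rank $4$ and $N^3=0$. The image of $NV$ in $U\otimes\Q_\ell$ is a $g$-stable totally isotropic plane. Its component in $U_1\otimes\Q_\ell$ is Lagrangian, so $\operatorname{disc}U_1$ is $\pm1$ times a square.

Suppose all three are special, and put $\epsilon=\prod_j\epsilon(V_j)$. Choose $x_j\in V_j$ of eigenvalue $q\,\epsilon(V_j)$, and put $y_j=Nx_j$ and $\nu_j=\langle x_j,y_j\rangle$. The eigenvalues of $g$ on $U$ are $\epsilon q,\epsilon,\epsilon,\epsilon,\epsilon q^{-1}$. The two outer eigenlines span a hyperbolic plane, and either both or neither lie in $U_1\otimes\Q_\ell$. The $\epsilon$-eigenspace has basis $y_1x_2x_3$, $x_1y_2x_3$, $x_1x_2y_3$, with Gram matrix
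\[
-\nu_1\nu_2\nu_3\begin{pmatrix}0&1&1\\1&0&1\\1&1&0\end{pmatrix}
\]
of determinant $-2(\nu_1\nu_2\nu_3)^3$. It lies in $U_1\otimes\Q_\ell$ exactly when $\epsilon=1$.
\end{proof}

\section{Petersson norms on definite quaternion algebras}

In this section $\pi$ is one of the $\pi_j$, with level $\fn$ and weights $(k_\sigma)$. We fix a prime $\lambda\mid\ell$ of $E$ with $\ell$ prime to $\fn$.

\subsection{Notation}
Fix a real place $\sigma_0$ of $F$. For $\fd\mid\fn$, let $B_\fd$ be the quaternion algebra of finite discriminant $\fd$ which is ramified at all real places other than $\sigma_0$. It is totally definite exactly when the number of primes dividing $\fd$ has the parity of $d$. We call $\fd$ \emph{definite} in that case and \emph{indefinite} otherwise.

Let $K_\fd\subset\widehat B_\fd^\times$ be the unit group of a completed Eichler order of level $\fn/\fd$. For $\fp\mid\fn$, let $\fd*\fp$ be $\fd\fp$ if $\fp\nmid\fd$, and $\fd/\fp$ otherwise. We identify the finite adelic data for $\fd$ and $\fd*\fp$ away from $\fp$. For an open normal subgroup $K'\subset K_\fd$, put
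\[
n(K')=[\widehat F^\times K_\fd:F^\times K'].
\]

The representation $W_k=\Sym^{k-2}\otimes\det^{1-k/2}$ of $\mathrm{PGL}_2$ has the invariant symmetric form
\[
(X^aY^{k-2-a},X^bY^{k-2-b})=
\begin{cases}(-1)^a\binom{k-2}{a}^{-1}&\text{if }a+b=k-2,\\0&\text{otherwise.}\end{cases}
\]
Twisting by the class of $B_\fd$ gives a representation of $B_\fd^\times/F^\times$ over $F$, and every rational invariant tensor survives the twist. Let $W_\fd$ be the tensor product over $\sigma$ of the twists of the $W_{k_\sigma}$, with scalars extended to $E$ along $\sigma$. In parallel weight $2$ we take $W_\fd=E$. Completion at $\lambda$ identifies $W_\fd$ with $W_{\fd*\fp}$, compatibly with the forms.

\subsection{The definite case}
Consider functions $\varphi:\widehat B_\fd^\times/\widehat F^\times K_\fd\to W_\fd$ with $\varphi(bg)=b\varphi(g)$ for $b\in B_\fd^\times$. By the Jacquet--Langlands correspondence and the theory of newforms, those with the Hecke eigenvalues of $\pi$ form a line $E\varphi_\fd$. Put
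\[
(\varphi,\varphi)=\sum_{\alpha\in B_\fd^\times\backslash\widehat B_\fd^\times/\widehat F^\times K_\fd}
\frac{(\varphi(\alpha),\varphi(\alpha))}{\#\Gamma_\alpha},
\qquad
\Gamma_\alpha=(B_\fd^\times\cap\alpha\widehat F^\times K_\fd\alpha^{-1})/F^\times.
\]
The form on $W_\fd$ is definite, so $(\varphi_\fd,\varphi_\fd)$ is a well-defined class in $E^\times/E^{\times2}$. For $K'$ small enough, counting orbits gives
\begin{equation}\label{E:fine}
(\varphi,\varphi)=\frac1{n(K')}\sum_{x\in B_\fd^\times\backslash\widehat B_\fd^\times/K'}(\varphi(x),\varphi(x)).
\end{equation}
When $d$ is even, $\varphi_{(1)}$ is the form used to define $\Omega(\pi)$.

\subsection{The indefinite case}
For small $K'$, let $X$ be the Shimura curve of $B_\fd^\times$ of level $K'$, and let $\cL$ be the $\lambda$-adic sheaf attached to $W_\fd$. For the modular curve, we add the cusps and take the direct image of $\cL$. Let $V_\fd$ be the subspace of $K_\fd$-invariant classes in $H^1(X_{\overline F},\cL)$ with the Hecke eigenvalues of $\pi$. It has dimension two. The cup product divided by $n(K')$ is a nondegenerate alternating pairing $V_\fd\times V_\fd\to E_\lambda(-1)$, independent of $K'$. We fix its sign, for all curves at once, so that a Tate curve has monodromy class equal to the valuation of its parameter.

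We use three known results.

(a) The Galois representations $V_\fd$ are irreducible and mutually isomorphic. They are special at every $\fp\mid\fn$, with the same sign as $\pi_\fp$ \cite{Ca1,Ca2,Tay}.

(b) Let $\fp\mid\fn$, and let $K'$ be small with the same $\fp$-component as $K_\fd$. Let $K''\subset K_{\fd*\fp}$ agree with $K'$ away from $\fp$ and with $K_{\fd*\fp}$ at $\fp$. Over the strict henselization at $\fp$, the curve $X$ has a regular semistable model, on which $\cL$ is lisse away from the cusps. Its nodes are indexed by
\[
\Sigma=B_{\fd*\fp}^\times\backslash\widehat B_{\fd*\fp}^\times/K''.
\]
The components of the special fibre fall into two families, and each node has one branch in each family. These descriptions are compatible with the Hecke action away from $\fp$. For $\fp\nmid\fd$ this is due to Deligne--Rapoport and Carayol, and for $\fp\mid\fd$ to \v Cerednik and Drinfeld; see \cite[\S3]{Ra} and \cite[\S1]{Ne}.

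(c) On a regular semistable curve with ordered branches at the nodes, the map to vanishing cycles
\[
r=(r_x):H^1(X_{\overline F},\cL)\longrightarrow\bigoplus_{x\in\Sigma}\cL_x(-1)
\]
satisfies the Picard--Lefschetz formula
\begin{equation}\label{E:PL}
v\cup Nw=\sum_{x\in\Sigma}(r_xv,r_xw).
\end{equation}
See \cite[Exp.~XV]{SGA}, and \cite[\S1]{Ra} for coefficients. Cusps contribute no vanishing cycles, because $\cL$ is tamely ramified along them.

\begin{prop}\label{P:PL}
Let $\fd$ be indefinite and $\fp\mid\fn$. The monodromy class of $V_\fd$ at $\fp$ is $(\varphi_{\fd*\fp},\varphi_{\fd*\fp})$.
\end{prop}

\begin{proof}
Choose $K'$ and $K''$ as in (b), and order the branches by the two families. Then $r$ commutes with the Hecke action away from $\fp$. The rule $\varphi\mapsto(g\mapsto g_\ell^{-1}\varphi(g))$ identifies $\bigoplus_x\cL_x$ with the space of $W_{\fd*\fp}\otimes E_\lambda$-valued forms of level $K''$. It preserves the pairing at each point.

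Let $v\in V_\fd$. Then $rv$ is invariant under $K_{\fd*\fp}$ and has the Hecke eigenvalues of $\pi$ at almost all places. Hence $rv=c\,\varphi_{\fd*\fp}$ for some $c\in E_\lambda(-1)$. The $\fp$-components of $K'$ and $K''$ both meet the centre in the units of $F_\fp$, so $n(K')=n(K'')$. Dividing \eqref{E:PL} by this number and using \eqref{E:fine}, we get
\[
\langle v,Nv\rangle=c^2(\varphi_{\fd*\fp},\varphi_{\fd*\fp}).
\]
By (a), the left side is nonzero for some $v$.
\end{proof}

\subsection{Factorization}
If $d$ is odd, put $\fd_0=(1)$. If $d$ is even and $\fn\neq(1)$, let $\fd_0$ be a prime factor of $\fn$. We define $\nu_\fp(\pi)$ to be the monodromy class of $V_{\fd_0}$ at $\fp$. By Proposition \ref{P:PL} it is represented, for every $\lambda$, by $(\varphi_{\fd_0*\fp},\varphi_{\fd_0*\fp})$. We regard it as an element of $E^\times/E^{\times2}$.

\begin{thm}\label{T:norm}
For every definite $\fd\mid\fn$,
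\[
(\varphi_\fd,\varphi_\fd)\sim\frac{\Lambda(1,\pi,\Ad)}{\Omega(\pi)}\prod_{\fp\mid\fd}\nu_\fp(\pi).
\]
\end{thm}

\begin{proof}
We may assume $\fn\neq(1)$. We attach a class $a(\fd)\in E_\lambda^\times/E_\lambda^{\times2}$ to every $\fd\mid\fn$. If $\fd$ is definite, put $a(\fd)=(\varphi_\fd,\varphi_\fd)$. If $\fd$ is indefinite, choose a Galois isomorphism $V_\fd\cong V_{\fd_0}$, taking the identity for $\fd=\fd_0$. Under it, the pairing of $V_\fd$ is a multiple of the pairing of $V_{\fd_0}$. Let $a(\fd)$ be the multiplier.

For indefinite $\fd$, the monodromy class of $V_\fd$ at $\fp$ is then $a(\fd)\nu_\fp(\pi)$. Proposition \ref{P:PL} gives
\[
a(\fd*\fp)=a(\fd)\,\nu_\fp(\pi).
\]
Modulo squares this relation is symmetric in $\fd$ and $\fd*\fp$, so it holds for every $\fd$. Therefore $a(\fd)=a((1))\prod_{\fp\mid\fd}\nu_\fp(\pi)$. For either parity of $d$, we have $a((1))=\Lambda(1,\pi,\Ad)/\Omega(\pi)$ by definition.

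Thus the quotient of the two sides of the theorem is an element of $E^\times$ which is a square in $E_\lambda$ for almost all $\lambda$. By Chebotarev's theorem it is a square in $E$.
\end{proof}

\section{The central value formula}

\subsection{Global setting}
Assume $\Lambda(1/2,\Pi)\neq0$, and put $\fd=\fd(\Pi)$. The local root number of $\Pi$ is $-1$ exactly at the real places and at the primes dividing $\fd$. Hence $\fd$ is definite. Let $G$ be the adjoint group of $B_\fd^\times$. Give volume $1$ to $G(F_\sigma)$ at each real place, and to the image of the units of a maximal order at each finite place. The Tamagawa measure is $C$ times the product measure. Here $C\in\Q^\times$, because the product measure gives $[G]=G(F)\backslash G(\A_F)$ a rational volume.

Let $\xi_F=\prod_v\zeta_v$ be the completed zeta function. For a factorizable form $\Phi$ in the transfer of $\Pi$ to $G^3$, Ichino's formula \cite[Theorem 1.1]{Ic} reads
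\begin{equation}\label{E:Ichino}
\frac{\bigl(\int_{[G]}\Phi\bigr)^2}{\int_{[G]^3}\Phi^2}
=\frac C8\,\xi_F(2)^2\,\frac{\Lambda(1/2,\Pi)}{\prod_j\Lambda(1,\pi_j,\Ad)}\prod_vI_v^*.
\end{equation}
The left side uses Tamagawa measures. The factor $I_v^*$ is the integral over $G(F_v)$ of the normalized matrix coefficient of $\Phi_v$, multiplied by $\zeta_v(2)^{-2}L(1/2,\Pi_v)^{-1}\prod_jL(1,\pi_{j,v},\Ad)$.

\subsection{Local integrals}
Let $s_\fp$ be the number of levels divisible by $\fp$, and put $q=\mathrm N(\fp)$. At $\fp$ we use the product of the three newvectors. When $s_\fp=1$, we translate one of the two spherical vectors by $\operatorname{diag}(\varpi_\fp^{-1},1)$. Let $\mu_\fp$ be the product of the volumes of the three level groups at $\fp$. The values of $I_\fp^*$ below are taken from \cite[\S\S4.3, 5.4]{CC}, where some are quoted from Ichino, Ichino--Ikeda and Nelson.
\[
\begin{array}{c|c|c|c}
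 & I_\fp^* & \mu_\fp & \text{class of }I_\fp^*\mu_\fp\\ \hline
s_\fp=0&1&1&1\\
s_\fp=1&(q+1)^{-1}&(q+1)^{-1}&1\\
s_\fp=2&q^{-1}&(q+1)^{-2}&q\\
s_\fp=3,\ \fp\nmid\fd&2q^{-2}(q+1)&(q+1)^{-3}&2\\
\fp\mid\fd&2(1-q^{-1})^2&1&2
\end{array}
\]
At a real place $\sigma$ with weights $k_1,k_2,k_3$, put $m_j=(k_1+k_2+k_3)/2-k_j-1$. We use the invariant tensor
\[
P_\sigma=(X_2Y_3-X_3Y_2)^{m_1}(X_3Y_1-X_1Y_3)^{m_2}(X_1Y_2-X_2Y_1)^{m_3}.
\]
In the present notation, the result of \cite[\S5.3]{CC} is
\begin{equation}\label{E:arch}
I_\sigma^*\cdot\frac{(P_\sigma,P_\sigma)}{(k_1-1)(k_2-1)(k_3-1)}=\frac1{4\pi^2}.
\end{equation}

\begin{thm}\label{T:main}
We have
\[
\frac{\Lambda(1/2,\Pi)}{\prod_j\Omega(\pi_j)}
\sim2^{t+1}\,\mathcal D_F\,\mathrm N(\mathfrak m)\prod_{\fp\mid\fd}\prod_{j=1}^3\nu_\fp(\pi_j).
\]
\end{thm}

\begin{proof}
Let $\varphi_{j,\fd}$ be the form of \S3.2 for $\pi_j$. By \S3.1, the tensor $P=\bigotimes_\sigma P_\sigma$ is $E$-rational in the product of the three coefficient spaces. Put
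\[
\Phi(g)=\bigl((\varphi_{1,\fd}\otimes\varphi_{2,\fd}\otimes\varphi_{3,\fd})(g_{\rm fin}\mathbf t),\,g_\infty P\bigr),
\qquad g\in G(\A_F)^3,
\]
where $\mathbf t$ collects the translations above. The integral of $\Phi$ over the diagonal is a finite sum of elements of $E$ with rational weights, so it lies in $E$. Schur orthogonality gives
\[
\int_{[G]^3}\Phi^2=C^3\prod_j(\varphi_{j,\fd},\varphi_{j,\fd})\prod_\fp\mu_\fp
\prod_\sigma\frac{(P_\sigma,P_\sigma)}{\prod_j(k_{j,\sigma}-1)}.
\]
Substituting this and \eqref{E:arch} into \eqref{E:Ichino}, we obtain
\[
\Bigl(\int_{[G]}\Phi\Bigr)^2
=\frac{C^4}8\cdot\frac{\xi_F(2)^2}{(4\pi^2)^d}\cdot\Lambda(1/2,\Pi)
\prod_j\frac{(\varphi_{j,\fd},\varphi_{j,\fd})}{\Lambda(1,\pi_j,\Ad)}\prod_\fp I_\fp^*\mu_\fp.
\]
The right side is nonzero, so both sides lie in $E^{\times2}$. By the Siegel--Klingen theorem, $\xi_F(2)\in\pi^d\mathcal D_F^{1/2}\Q^\times$. By the table, $\prod_\fp I_\fp^*\mu_\fp\sim2^t\,\mathrm N(\mathfrak m)$. It remains to apply Theorem \ref{T:norm} to each $\pi_j$.
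\end{proof}

\section{Applications}

From now on $F=\Q$. Put $D=\fd(\Pi)$ and $M=\operatorname{lcm}(N_1,N_2,N_3)$. For a newform $f$ of weight $k$ and square-free level $N$, put $\langle f,f\rangle=\int_{\Gamma_0(N)\backslash\mathfrak H}|f|^2y^{k-2}\,dx\,dy$. Then $\Lambda(1,f,\Ad)=2^kN^{-1}\langle f,f\rangle$. Since $N_1N_2N_3\,\mathrm N(\mathfrak m)\sim M$, Theorem \ref{T:main} becomes
\begin{equation}\label{E:Q}
\frac{\Lambda(1/2,\Pi)}{\prod_j\langle f_j,f_j\rangle}\sim2^{t+1}M\prod_{p\mid D}\prod_j\nu_p(f_j).
\end{equation}

\begin{cor}\label{C:BK}
Assume $L(1/2,\Pi)\neq0$, $\ell\nmid M$ and $\ell>k_1+k_2+k_3-2$. Then the integer $\delta(T)$ in \eqref{E:defect} is even.
\end{cor}

\begin{proof}
Write $T=T_1\otimes T_2\otimes T_3(2)$. Let $b_j\in E^\times$ generate the fractional ideal $\langle T_j,T_j\rangle$ for the pairing of \S3.3. By \eqref{E:period} below and \eqref{E:Q},
\[
\ord_\lambda\frac{L(1/2,\Pi)}{c^+(T)}\equiv\sum_j\ord_\lambda b_j+\sum_{p\mid D}\sum_j\ord_\lambda\nu_p(f_j)\pmod2.
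\]
The pairing divided by $b_j$ is perfect on $T_j$. Proposition \ref{P:tam} therefore gives
\[
\sum_{p\neq\ell}t_p(T)\equiv\sum_{p\mid D}\sum_j\bigl(\ord_\lambda\nu_p(f_j)-\ord_\lambda b_j\bigr)\pmod2.
\]
These two expressions agree, because $D$ has an odd number of prime factors. Finally, Flach's pairing \cite[Theorems 1 and 2]{Fl} on $\Sha(T)$ is nondegenerate and skew-symmetric. As $\ell$ is odd, $\Sha(T)$ has even length.
\end{proof}

\begin{cor}\label{C:sym}
Let $f,g$ be newforms with trivial characters, square-free levels and weights $\kappa',\kappa$, where $2\kappa>\kappa'$. Assume $L(1/2,f)\neq0$.
\begin{itemize}
\item[(1)] Let $t,M,D$ be attached to $(g,g,f)$. If $L(1/2,\Sym^2(g)\otimes f)\neq0$, then
\[
\frac{\Lambda(1/2,\Sym^2(g)\otimes f)\,\Lambda(1/2,f)}{\langle g,g\rangle^2\langle f,f\rangle}\sim2^{t+1}M\prod_{p\mid D}\nu_p(f).
\]
For $\ell\nmid M$ with $\ell>2\kappa+\kappa'-2$, the Bloch--Kato defects of $\Sym^2(g)\otimes f$ and of $f$, defined as in \eqref{E:defect}, have the same parity.
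\item[(2)] If $L(1/2,\Sym^3(f))\neq0$, then the Bloch--Kato defect of $\Sym^3(f)$ is even for every $\ell>3\kappa'-2$ prime to the level of $f$.
\end{itemize}
\end{cor}

\begin{proof}
For a lattice $S$ of rank two and $\ell\geq5$, we have $S^{\otimes2}=\Sym^2S\oplus\det S$ and $S^{\otimes3}=\Sym^3S\oplus(S\otimes\det S)^{\oplus2}$. Every term of \eqref{E:defect} is additive in direct sums. Apply \eqref{E:Q} and Corollary \ref{C:BK} to $(g,g,f)$ and to $(f,f,f)$.
\end{proof}

\begin{cor}
Let $A_1,A_2,A_3$ be semistable elliptic curves over $\Q$, with minimal discriminants $\Delta_j$ and N\'eron lattices of covolumes $a_j$. Then
\[
\frac{\pi\,L(2,A_1\otimes A_2\otimes A_3)}{a_1a_2a_3}=2^tM\prod_{p\mid D}\prod_j\ord_p(\Delta_j)\cdot x^2
\quad\text{for some }x\in\Q.
\]
\end{cor}

\begin{proof}
We may assume that the value is nonzero. Let $n_j$ be the degree of a parametrization $X_0(N_j)\to A_j$. Pullback multiplies the Poincar\'e pairing by $n_j$, so $\nu_p(f_j)\sim n_j\ord_p(\Delta_j)$. Also $4\pi^2\langle f_j,f_j\rangle\sim n_ja_j$ and $L(2,A_1\otimes A_2\otimes A_3)=2\pi^5\Lambda(1/2,\Pi)$. Substitute these in \eqref{E:Q}. The $n_j$ cancel because $D$ has an odd number of prime factors.
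\end{proof}

\appendix
\section{Deligne's periods}

We repeat the computation of Blasius \cite{Bl}, keeping track of the lattices. The assumptions are those of Corollary \ref{C:BK}. We write $x\doteq y$ if $x/y$ is an element of $E^\times$ which is a unit at $\lambda$.

Let $M_j$ be the motive of $f_j$ twisted to have weight one; see \cite{DFG} for its realizations and their comparison. The lattice $T_j$ determines a Betti lattice and, by Fontaine--Laffaille theory, a de Rham lattice. For our $\ell$ this construction commutes with the tensor products and determinants used below, and the Tamagawa factor at $\ell$ is trivial \cite[Theorem 4.1]{BK}.

Choose $E$-rational bases $\gamma_j^\pm$ and $\eta_j,\omega_j$ of these lattices, with $F_\infty\gamma_j^\pm=\pm\gamma_j^\pm$ and $\omega_j$ spanning the Hodge line. Then $\omega_j$ is $u_j$ times the class of $f_j$, for some $u_j\in E^\times$. Write
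\[
\gamma_j^\pm=c_j^\pm\eta_j+e_j^\pm\omega_j,\qquad\theta_j=c_j^+e_j^--c_j^-e_j^+.
\]
Since $\det M_j\cong E(-1)$, we have $\theta_j\doteq(2\pi i)^{-1}$. The Betti pairing satisfies $\langle\gamma_j^+,\gamma_j^-\rangle\doteq b_j$ and $\langle\omega_j,F_\infty\omega_j\rangle\doteq i(2\pi)^{k_j}u_j^2\langle f_j,f_j\rangle$. As $\theta_j\omega_j=c_j^+\gamma_j^--c_j^-\gamma_j^+$, it follows that
\[
c_j^+c_j^-\doteq\theta_j^2\,i(2\pi)^{k_j}u_j^2\langle f_j,f_j\rangle/b_j.
\]

In the balanced case, the tangent space of $M_1\otimes M_2\otimes M_3(2)$ has basis $\eta_1\eta_2\eta_3$, $\omega_1\eta_2\eta_3$, $\eta_1\omega_2\eta_3$, $\eta_1\eta_2\omega_3$. The plus part of its Betti realization is spanned by the four tensors $(2\pi i)^2\gamma_1^\pm\gamma_2^\pm\gamma_3^\pm$ with an even number of minus signs. The determinant of the comparison map in these bases is
\[
c^+(T)=\pm2(2\pi i)^8\prod_jc_j^+c_j^-\theta_j
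\doteq(2\pi)^{k_1+k_2+k_3-1}\prod_j\frac{u_j^2\langle f_j,f_j\rangle}{b_j}.
\]
The archimedean factor of $\Lambda(1/2,\Pi)$ is $(2\pi)^{1-k_1-k_2-k_3}$ times a power of $2$ and factorials of integers smaller than $\ell$. Hence
\begin{equation}\label{E:period}
\frac{L(1/2,\Pi)}{c^+(T)}\doteq\frac{\Lambda(1/2,\Pi)}{\prod_j\langle f_j,f_j\rangle}\prod_j\frac{b_j}{u_j^2}.
\end{equation}

\end{document}
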